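\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\spn}[1]{\langle #1\rangle}
\title[Artin's conjecture for quintic forms]{Artin's Conjecture for Quintic Forms Holds over All but Finitely Many $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that quintic forms in $26$ variables have non-trivial zeros over every $p$-adic field of ramification index at least $11$. Index $7$ is enough if the residue class field is not $\F_2$. Hence Artin's conjecture in degree five holds for all but finitely many $p$-adic fields. We also show that $136$ variables suffice over every $p$-adic field.
\end{abstract}
\maketitle

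\section{Introduction}
Let $\K$ be a finite extension of $\Q_p$ with residue class field $\F_q$ and ramification index $e$. Artin conjectured that every form of degree $d$ over $\K$ in more than $d^2$ variables has a non-trivial zero. The analogue for $\F_q((t))$ is a theorem of Lang \cite{Lang}. Terjanian \cite{Ter} disproved the conjecture with a quartic over $\Q_2$, whereas Ax and Kochen \cite{AK} proved it for $p$ large in terms of $d$ and $[\K:\Q_p]$.

For $d=5$, Birch and Lewis \cite{BL} showed that it is enough for $q$ to be large. Leep and Yeomans \cite{LY} obtained the range $q\geq 47$, Heath-Brown \cite{HB} treated $\Q_p$ for $p\geq 17$, and Dumke \cite{Dumke} proved the conjecture for all $\K$ with $q>9$. The last two results use computer searches. Beneish and Keyes \cite[\S 1.2]{BK} have announced an extension to $q>5$. Each excluded value of $q$ still accounts for infinitely many fields. We remove the condition on $q$ for all but finitely many of them.

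\begin{theorem}\label{T1}
Suppose that $e\geq 7$, and that $e\geq 11$ if $q=2$. Then every quintic form over $\K$ in $n\geq 26$ variables has a non-trivial zero.
\end{theorem}

The usual examples built from norm forms show that $26$ cannot be lowered. A field covered neither by Theorem \ref{T1} nor by Dumke's theorem has $p\leq 7$ and $[\K:\Q_p]\leq 18$. As $\Q_p$ has only finitely many extensions of each degree, we obtain the following.

\begin{corollary}
Artin's conjecture for quintic forms holds over all but finitely many $p$-adic fields, the prime $p$ being allowed to vary. In particular it holds whenever $[\K:\Q_p]>18$.
\end{corollary}

Over the remaining fields we do not reach $26$ variables. Zahid \cite{Zahid} showed that a quintic form has a non-trivial zero over $\Q_2$, $\Q_3$ or $\Q_5$ once $n$ exceeds $300509$, $520329$ or $4562911$ respectively. Our method gives much smaller bounds.

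\begin{theorem}\label{T2}
A quintic form over $\K$ in $n$ variables has a non-trivial zero provided that
\[
n\geq\begin{cases}41&\text{if } q\geq 5,\\ 51&\text{if } q=4,\\ 56&\text{if } q=3,\\ 81&\text{if } q=2 \text{ and } \K\neq\Q_2,\\ 136&\text{if } \K=\Q_2.\end{cases}
\]
\end{theorem}

The proof of Theorem \ref{T1} starts from the familiar fact that the integers of $\K$ modulo $p$ form the ring $\F_q[t]/(t^e)$. For infinitely ramified fields the comparison with characteristic $p$ has been exploited by Kartas \cite{Kartas}, who proved a perfectoid analogue of the Ax--Kochen theorem. For finite $e$ it yields only approximate zeros, and these may be too singular to lift. We show that if Lang's argument fails for a quintic $F$, then $F$ is very close to $x_1^3x_2^2$ on some line. Such a line forbids certain values of the valuation of $F$. This permits a second, cheaper counting argument, which gives $n\leq 25$.

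The study of lines joining singular zeros goes back to \cite{LY} and is central to \cite{Dumke}. Vectors are sorted by the valuation of $F$ modulo the degree in \cite{HB} and \cite{Zahid}. The descent through lattices in the proof of Theorem \ref{T2} is a form of the minimisation used in \cite{BL}. Neither theorem requires a computer.

\section{Preliminaries}
Let $\OO$ be the ring of integers of $\K$, $\nu$ its normalised valuation and $\pi$ a uniformiser, with $\pi=2$ if $\K=\Q_2$. Throughout, $F$ is a quintic form on $\K^n$ \emph{without a non-trivial zero}, and our task is to bound $n$. We define forms $Q_z$ and $C_z$ as the coefficients of $t^2$ and $t^3$ in
\[
F(z+ty)=F(z)+\dots+Q_z(y)t^2+C_z(y)t^3+\dots+F(y)t^5 .
\]
A \emph{lattice} is a finitely generated $\OO$-submodule of $\K^n$. Angle brackets denote the span over $\OO$, or over $\F_q$ for vectors over $\F_q$. By compactness the sets
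\[
Z_j=\{y\in\K^n:\nu(F(y))\geq j\}
\]
are bounded. Hence $\Lambda_j=\spn{Z_j}$ is a lattice of rank $n$. We have $Z_{j+5}=\pi Z_j$.

The \emph{level} of a lattice $\Lambda=\spn{y_1,\dots,y_r}$ is the least valuation $\lambda$ of a coefficient of $P=F(x_1y_1+\dots+x_ry_r)$. It does not depend on the generators, which need not be linearly independent. The \emph{depth} of $y$ in $\Lambda$ is $\nu(F(y))-\lambda$. If $\Lambda\ne0$, the non-zero form $\pi^{-\lambda}P \bmod \pi$ is the \emph{reduction} of $(y_1,\dots,y_r)$. It has no non-singular zero over $\F_q$. Indeed, Hensel's Lemma would lift one to a non-singular zero of $P$, at which $\sum x_iy_i\neq 0$. Restrictions of a reduction to subspaces have no non-singular zero either.

We call the monomials $x_i^5$ and $x_i^3x_j^2$ \emph{principal}. The first lemma is essentially \cite[Lemma 5.1]{LY}.

\begin{lemma}\label{line}
Let $f$ be a binary quintic form over $\F_q$ with no non-singular zero. If $f(1,0)=f(0,1)=0$, then $f$ is a multiple of $x_1^3x_2^2$ or of $x_1^2x_2^3$. If at most one principal monomial occurs in $f$, then no non-principal monomial occurs.
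\end{lemma}
\begin{proof}
If $x_i^5$ is absent, then so is $x_i^4x_j$. Both claims follow, since $x_1^2x_2^2(ax_1+bx_2)$ and $x_1^4(ax_1+bx_2)$ have a simple zero when $ab\neq0$.
\end{proof}

\begin{corollary}\label{sum}
Let $y,z\in Z_j$. Then the following are equivalent: $\spn{z,y}$ has level at least $j$; $z+y\in Z_j$; $\nu(Q_z(y)+C_z(y))\geq j$.
\end{corollary}
\begin{proof}
The first condition implies the others. If the level is $\lambda<j$, then Lemma \ref{line} shows that $F(z+y)$ and $Q_z(y)+C_z(y)$ have valuation $\lambda$.
\end{proof}

\begin{lemma}\label{newton}
Suppose that the reduction of $(z,y)$ is a multiple of $x_1^3x_2^2$. Then the Newton polygon of $F(z+ty)$ has its vertices exactly at the abscissae $0$, $2$ and $5$.
\end{lemma}
\begin{proof}
These three are vertices. A further one would create a side of horizontal length $1$. This gives a simple root $t\in\K$, and so a non-trivial zero of $F$.
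\end{proof}

\begin{lemma}\label{node}
Let $f$ be the reduction of $(y_1,\dots,y_r)$ and let $y_1$ have depth at least $2$. If $x_1^3x_3^2$ does not occur in $f$, then neither does $x_1^3x_2x_3$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the level and $b$ the coefficient of $x_1^3x_2x_3$ in $f$. As $(1,0,\dots,0)$ is a singular zero of $f$, the polynomial $\pi^{-\lambda-2}F(y_1+\pi x_2y_2+\pi x_3y_3)$ is integral. Modulo $\pi$ it has the shape $g(x_2)+(bx_2+c)x_3$. If $b\neq0$ it has a non-singular zero, which lifts to a non-trivial zero of $F$.
\end{proof}

The next lemma is related to \cite[Lemma 5.3]{LY}, but covers the smallest fields too.

\begin{lemma}\label{span}
Suppose that each $y_i$ has depth at least $1$ in $\spn{y_1,\dots,y_r}$, and at least $2$ if $q=2$. Let $f$ be the reduction.
\begin{enumerate}
\item[(a)] If none of $x_1^3x_3^2$, $x_1^2x_3^3$, $x_2^3x_3^2$, $x_2^2x_3^3$ occurs in $f$, then the form $f(x_1,x_2,x_3,0,\dots,0)$ does not involve $x_3$.
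\item[(b)] Some monomial $x_i^3x_j^2$ with $i\neq j$ occurs in $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{line} and symmetry we may write the ternary form as $x_1x_2h$, where $h=ax_1^2x_2+x_3g$ and $g$ is quadratic. The points with $x_1x_2=0$ are singular zeros. So $g$ vanishes at $(0,s,t)$ and $(s,0,t)$ for all $s,t\in\F_q^\times$. We claim that $g=cx_1x_2$. This is immediate for $q\geq4$. It also follows for $q=2$, since then $g$ has no square terms by Lemma \ref{node}.

For $q=3$ we get $g=b(x_1^2+x_2^2-x_3^2)+cx_1x_2$. Suppose $b\neq0$. If $a=0$, choose $x_1,x_2=\pm1$ with $2b+cx_1x_2\neq0$. Then $(x_1,x_2,0)$ is a non-singular zero. If $a\neq0$, choose $x_1,x_2=\pm1$ with $b+cx_1x_2\neq0$. Then $h=0$ for one of $x_3=\pm1$, and there $x_1\partial_1h-x_2\partial_2h=ax_2\neq0$. Both cases are impossible, which proves the claim.

The ternary form is thus $x_1^2x_2^2(ax_1+cx_3)$. It has a non-singular zero unless $c=0$.

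(b) Otherwise, by Lemma \ref{line} and (a), every monomial of $f$ involves at least four variables. The restriction of $f$ to four variables is their product times a linear form. This linear form vanishes at all points with exactly one zero coordinate. Such points span $\F_q^4$, so it is zero. The restriction of $f$ to five variables is then a multiple of their product, and must vanish as well. Hence $f=0$, which is absurd.
\end{proof}

We turn to the counting argument, a variant of those of Chevalley and Lang. Write $a\in\K$ as $\sum_j[a_j]\pi^j$ with Teichm\"uller representatives $[a_j]$, and call $a_j\in\F_q$ the $j$-th \emph{digit} of $a$. Digits give a ring isomorphism $\OO/\pi^e\cong\F_q[t]/(t^e)$. In particular $\Lambda/\pi^m\Lambda$ is a vector space over $\F_q$ for $1\leq m\leq e$. Moreover:
\begin{itemize}
\item[(D)] If a polynomial $G$ has coefficients of valuation at least $\lambda$ in a basis of $\Lambda$, and $j<\lambda+e$, then the $j$-th digit of $G$ is a polynomial function of degree at most $\deg G$ on $\Lambda/\pi^e\Lambda$.
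\end{itemize}
Fix $m$ with $1\leq m\leq e$. Let $Y\subseteq\Lambda$ be a non-empty union of cosets of $\pi^m\Lambda$. We define $\delta(Y,\Lambda)\geq 0$ by letting $(q-1)\delta(Y,\Lambda)$ be the least degree of a polynomial which represents the indicator function of $Y$ on $\Lambda/\pi^m\Lambda$. This least degree is attained by the unique representative with all exponents below $q$. It is unchanged if the function is pulled back along a surjective linear map.

\begin{lemma}\label{count}
Let $Y'$ be the subset of $Y$ on which certain polynomial functions on $\Lambda/\pi^m\Lambda$ vanish, the sum of their degrees being at most $D$. Suppose that $0\in Y'\subseteq\Lambda'\subseteq\Lambda$ for a lattice $\Lambda'$. Then
\[
\delta(Y',\Lambda')+\operatorname{length}(\Lambda/\Lambda')\leq\delta(Y,\Lambda)+D.
\]
\end{lemma}
\begin{proof}
Each equation $g=0$ multiplies the indicator function by $1-g^{q-1}$. Hence $\delta(Y',\Lambda)\leq\delta(Y,\Lambda)+D$. We have $\pi^m\Lambda\subseteq Y'\subseteq\Lambda'$. In suitable coordinates $\Lambda'/\pi^m\Lambda$ is given by $x_1=\dots=x_c=0$, where $c=\operatorname{length}(\Lambda/\Lambda')$. The indicator function of $Y'$ is $\prod_{i\leq c}(1-x_i^{q-1})$ times its restriction to this subspace. Therefore $\delta(Y',\Lambda)=c+\delta(Y',\Lambda')$.
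\end{proof}

\section{Proof of Theorem \ref{T1}}
Suppose that $n\geq26$. Put $N=5$ if $q\geq3$ and $N=9$ if $q=2$, so that our hypothesis reads $e\geq N+2$. In this section $m=e$.

We first find a line on which $F$ is close to $x_1^3x_2^2$. Next we determine values of $\nu(F(y))$ which this line excludes. Finally we construct a set $Y$, spanning a space of dimension at least $24$, in which $\pi Y$ is cut out by equations of total degree $23$. This will contradict Lemma \ref{count}.

\begin{lemma}\label{long}
There are vectors $z_1,z_2$, both of depth at least $e$ in $\spn{z_1,z_2}$, whose reduction is a multiple of $x_1^3x_2^2$.
\end{lemma}
\begin{proof}
Suppose that each $\Lambda_j$ has level greater than $j-e$. By (D), the set $Z_j$ is a union of cosets of $\pi^e\Lambda_j$, and $Z_{j+1}$ is cut out in it by an equation of degree at most $5$. Lemma \ref{count} gives
\[
\delta(Z_{j+1},\Lambda_{j+1})+\operatorname{length}(\Lambda_j/\Lambda_{j+1})\leq\delta(Z_j,\Lambda_j)+5.
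\]
Sum over $0\leq j\leq4$. As $(Z_5,\Lambda_5)=(\pi Z_0,\pi\Lambda_0)$, we get $n\leq25$, a contradiction. So some $\Lambda_j$ has level at most $j-e$. Now apply Lemma \ref{span}(b) to generators of $\Lambda_j$ taken from $Z_j$, and then Lemma \ref{line}.
\end{proof}

Fix such $z_1,z_2$ and scale $F$ so that $x_1^3x_2^2$ has coefficient $1$ in $F(x_1z_1+x_2z_2)$. Then $z_1,z_2\in Z_e$. Write $Q_i=Q_{z_i}$ and $C_i=C_{z_i}$. The coefficients of $x_1^3x_2x_3$ and $x_1x_2^3x_3$ in $F(x_1z_1+x_2z_2+x_3y)$ are linear forms in $y$. Let $W$ be their common kernel, so that $\dim W\geq24$.

For $y\in W$ and integers $s,t$ we consider
\[
P(x_1,x_2,x_3)=\pi^{-2s}F(x_1z_1+\pi^sx_2z_2+\pi^tx_3y).
\]
Let $v_{ijk}$ be the valuation of the coefficient of $x_1^ix_2^jx_3^k$ in $P$. Thus $v_{320}=0$ and $v_{311}=v_{131}=\infty$. Put
\[
A=(v_{500},v_{302},v_{203}),\qquad B=(v_{050},v_{032},v_{023}).
\]
Triples are compared entry by entry.

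\begin{lemma}\label{plane}
Let $A\geq(1,1,1)$ and $B\geq(4,2,1)$. Suppose that at least one of the conditions
\[
\mathrm{(I)}\quad A\geq(5,3,2),\qquad\qquad\mathrm{(II)}\quad B\geq(9,5,3)
\]
holds, and that both hold if $q=2$. Then $v_{005}\neq0$.
\end{lemma}
\begin{proof}
Suppose that $v_{005}=0$. By Lemma \ref{newton} we have $v_{230}\geq v_{050}/3$. For $w\in\mathbb{Z}^3$ give $x_1^ix_2^jx_3^k$ the weight $v_{ijk}+iw_1+jw_2+kw_3$. The terms of least weight make up the reduction $f_w$ of $(\pi^{w_1}z_1,\pi^{s+w_2}z_2,\pi^{t+w_3}y)$. Non-principal monomials in two variables are controlled by Lemma \ref{line}. Their weight is at least the least weight of a principal monomial in the same two variables, and is larger if that least weight is attained only once.

Take $w=(1,0,1)$. Then $x_1^3x_2^2$ has weight $3$ and all other principal monomials have weight at least $4$. If $q=2$, the fifth powers have weight at least $5$. By Lemma \ref{span}(a) we get $f_w=x_1^3x_2^2$. Hence
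\[
v_{221},v_{122}\geq1,\qquad v_{212},v_{113}\geq0 .
\]
It follows that
\[
h:=f_{(0,0,0)}=x_1^3x_2^2+\alpha x_1^2x_2x_3^2+\beta x_1x_2x_3^3+\gamma x_3^5,\qquad\gamma\neq0 .
\]

Assume (I) and take $w=(0,2,1)$. The least weight is $4$ and $f_w=x_1^2x_2(x_1x_2+\alpha x_3^2)$. Since the zero $(1,0,1)$ is singular, $\alpha=0$.

Assume (II) and take $w=(3,0,2)$. The monomial $x_1x_2^2x_3^2$ has weight $v_{122}+7$, and all others have weight at least $9$. This monomial has a non-singular zero, so $v_{122}\geq2$. Now take $w=(2,0,1)$. The least weight is $5$ and $f_w=x_3^3(\beta x_1x_2+\gamma x_3^2)$. This forces $\beta=0$.

Thus $\alpha\beta=0$, and $\alpha=\beta=0$ if $q=2$. So there is $u\in\F_q$ with $u(u+\alpha)(\beta u+\gamma)\neq0$. At $(x_1,u/x_1,1)$ we have
\[
h=x_1u(u+\alpha)+\beta u+\gamma,\qquad x_1\partial_1h-x_2\partial_2h=x_1u(u+\alpha).
\]
A suitable $x_1\neq0$ gives a non-singular zero of $h$, a contradiction.
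\end{proof}

\begin{corollary}\label{gaps}
Let $y\in W$ satisfy $\nu(Q_i(y))\geq N$ and $\nu(C_i(y))\geq N$ for $i=1,2$. Then $\nu(F(y))\notin\{2,3,4,5\}$ if $q\geq3$, and $\nu(F(y))\notin\{6,7,9,10\}$ if $q=2$.
\end{corollary}
\begin{proof}
We have $v_{005}=\nu(F(y))+5t-2s$ and
\begin{align*}
A&\geq(e-2s,\ N+2t-2s,\ N+3t-2s),\\
B&\geq(e+3s,\ N+2t+s,\ N+3t).
\end{align*}
As $e\geq N+2$, each row of the following table contradicts Lemma \ref{plane}.
\[
\begin{array}{c|c|c|c|c}
N&\nu(F(y))&(s,t)&A\geq&B\geq\\ \hline
5&2&(1,0)&(5,3,3)&(10,6,5)\\
5&3&(-1,-1)&(9,5,4)&(4,2,2)\\
5&4&(2,0)&(3,1,1)&(13,7,5)\\
5&5&(0,-1)&(7,3,2)&(7,3,2)\\ \hline
9&6&(3,0)&(5,3,3)&(20,12,9)\\
9&7&(1,-1)&(9,5,4)&(14,8,6)\\
9&9&(2,-1)&(7,3,2)&(17,9,6)\\
9&10&(0,-2)&(11,5,3)&(11,5,3)
\end{array}
\]
This covers all the values listed.
\end{proof}

We now define
\[
Y=\{y\in W\cap Z_N:\ \nu(Q_i(y))\geq N,\ \nu(C_i(y))\geq N\text{ for }i=1,2\}
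\]
and $\Lambda=\spn{Y}$. Since $Y$ is a bounded neighbourhood of $0$ in $W$, the lattice $\Lambda$ has rank $\dim W$. Corollary \ref{gaps} shows that $Y\subseteq Z_{N+1}$.

\begin{lemma}\label{width}
For $i=1,2$ the lattice $\spn{z_i}+\Lambda$ has level at least $N-1$.
\end{lemma}
\begin{proof}
Suppose that one of them has level $\lambda\leq N-2$. Apply Lemma \ref{span}(b) to generators taken from $\{z_i\}\cup Y$. By the definition of $Y$, the resulting monomial does not involve $z_i$. So there are $y,y'\in Y$ such that $\spn{y,y'}$ has level $\lambda$ and the reduction of $(y,y')$ is a multiple of $x_1^3x_2^2$.

Write $N-\lambda=3a+2b$ with integers $a,b\geq0$, and put $u=\pi^ay$ and $u'=\pi^by'$. These vectors lie in $Y\subseteq Z_{N+1}$. In $F(x_1u+x_2u')$ the coefficient of $x_1^3x_2^2$ has valuation $N$. By Lemma \ref{newton} all the other coefficients have larger valuation. Hence $\nu(F(u+u'))=N$.

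On the other hand, $\spn{z_k,u,u'}$ has level at least $N$ for $k=1,2$. Otherwise its three generators would have depth at least $2$ while the reduction had no principal monomial, contrary to Lemma \ref{span}(b). Therefore $u+u'\in Y\subseteq Z_{N+1}$, a contradiction.
\end{proof}

By Lemma \ref{width}, the coefficients of $F$, $Q_i$ and $C_i$ in a basis of $\Lambda$ have valuation at least $N-1$. So $Y$ is a union of cosets of $\pi^e\Lambda$, and (D) applies to all digits of index at most $2N$. Put $M=6$ if $q\geq3$ and $M=13$ if $q=2$. Consider the following conditions on $y\in Y$.
\begin{enumerate}
\item[(i)] The $M$-th digit of $F(y)$ vanishes.
\item[(ii)] The digits of $Q_i(y)+C_i(y)$ of index $N$ and $N+1$ vanish for $i=1,2$.
\item[(iii)] The digit of $C_i(y)$ of index $N+2$ vanishes for $i=1,2$.
\end{enumerate}
These are polynomial equations on $\Lambda/\pi^e\Lambda$ of total degree at most $5+12+6=23$. They hold on $\pi Y$, where $Q_i$, $C_i$ and $F$ have valuations at least $N+2$, $N+3$ and $N+5$.

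Conversely, let $y\in Y$ satisfy them. Then $y\in Z_{N+2}$. For $q\geq3$ this is because Corollary \ref{gaps} excludes the valuation $5$ and (i) excludes $6$. For $q=2$ the corollary excludes $9$ and $10$. Since also $z_i\in Z_{N+2}$, condition (ii) and Corollary \ref{sum} show that $Q_i(y)$ and $C_i(y)$ both have valuation at least $N+2$. By (iii) we have $\nu(C_i(y))\geq N+3$.

Consequently Corollary \ref{gaps} applies to $\pi^{-1}y$, which lies in $Z_{N-3}$. For $q\geq3$ it excludes the valuations $2,3,4$ for $F(\pi^{-1}y)$. For $q=2$ it excludes $6$ and $7$, and (i) excludes $8$. In both cases $\pi^{-1}y\in Z_N$, so $y\in\pi Y$.

Thus (i)--(iii) cut out $\pi Y$ in $Y$, and Lemma \ref{count} yields
\[
\delta(\pi Y,\pi\Lambda)+\dim W\leq\delta(Y,\Lambda)+23.
\]
The two values of $\delta$ are equal and $\dim W\geq24$. This contradiction proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}
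Let $c=8$, $10$, $11$, $16$ or $27$ in the five cases of the theorem. We must show that $n\leq5c$. Let $\lambda$ be the level of $\Lambda_0$. For every $i\geq0$ we shall find a sublattice of $\Lambda_0$ of level at least $\lambda+i$ and colength at most $ci+n$. Such a lattice lies in $Z_{\lambda+i}\subseteq\pi^{\lfloor(\lambda+i)/5\rfloor}\Lambda_0$. Hence $n\lfloor(\lambda+i)/5\rfloor\leq ci+n$, and $n\leq5c$ follows as $i\to\infty$.

Let $\Lambda$ be a lattice of rank $n$. We regard the reduction of a basis as a form $f$ on $\Lambda/\pi\Lambda$. A subspace is \emph{null} if $f$ vanishes identically on it. Two zeros $y,y'$ of $f$ are \emph{joined} if they span a null subspace, and $y^\perp$ is the set of zeros joined to $y$. We write $y\to y'$ if $f(x_1y+x_2y')$ is a non-zero multiple of $x_1^3x_2^2$. By Lemma \ref{line}, two zeros which are not joined are connected by exactly one arrow.

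Let $U,U'$ be null subspaces, and let $f_{32}$ and $f_{23}$ be the parts of $f(u+u')$ of bidegree $(3,2)$ and $(2,3)$ on $U\times U'$. Lemma \ref{line} gives
\begin{equation}\label{product}
f_{32}(u,u')f_{23}(u,u')=0\qquad\text{for all }u\in U,\ u'\in U'.
\end{equation}

Four zeros form a \emph{quadrangle} if $y_1\to y_2$, $y_3\to y_4$, and each of $y_1,y_2$ is joined to each of $y_3,y_4$. If $q=2$ we also require that they come from vectors of depth at least $2$ in $\Lambda$. By Lemma \ref{span}(a) we then have
\[
f\Bigl(\sum x_iy_i\Bigr)=ax_1^3x_2^2+bx_3^3x_4^2+x_1x_2x_3x_4\sum_{i=1}^4L_ix_i
\]
with $ab\neq0$. Apply \eqref{product} to $\spn{y_1,y_4}$ and $\spn{y_2,y_3}$ and put $x_1=x_2=1$. This shows that
\begin{equation}\label{quad}
\bigl(a+x_3x_4(L_1+L_4x_4)\bigr)\bigl(bx_3^2x_4+L_2+L_3x_3\bigr)=0
\end{equation}
for all $x_3,x_4\in\F_q^\times$.

\begin{lemma}\label{noquad}
There is no quadrangle if $q\geq4$. If $q=3$, every quadrangle has $L_1\neq0$ and $f(y_1+y_2+y_3\pm y_4)\neq0$.
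\end{lemma}
\begin{proof}
The first factor in \eqref{quad} has at most one zero for each $x_4$, and the second has at most one for each $x_3$. Hence $(q-1)^2\leq2(q-1)$, so $q\leq3$. For $q=3$ we have equality. So both bounds are attained and the factors have no common zero. In particular exactly one of $f_{32},f_{23}$ is non-zero at each point considered, whence $f\neq0$ there. If $L_1=0$, the first factor equals $a+L_4x_3$. It then vanishes for both values of $x_4$ at some $x_3$, and shares a zero with the second factor. Thus $L_1\neq0$.
\end{proof}

\begin{lemma}\label{null}
If $q\geq3$, there is a null subspace of codimension at most $c$.
\end{lemma}
\begin{proof}
We use three facts. By Lemma \ref{span}(b), pairwise joined zeros span a null subspace. By Corollary \ref{sum}, each set $z^\perp$ is defined by two equations without constant term, of degrees at most $5$ and $3$. Lastly, a subspace containing all solutions of equations without constant term, of total degree $D$, has codimension at most $D$. This follows from Chevalley's theorem applied to a complement.

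\emph{The case $q\geq5$.} A non-zero form of degree at most $q$ does not vanish at all points over $\F_q$. Applying this in $u$ and in $u'$, we see from \eqref{product} that $f_{32}$ or $f_{23}$ is the zero polynomial. So all arrows between two null subspaces point the same way.

Let $U$ be a maximal null subspace. It is enough to find $u\in U$ with $u^\perp=U$, since then $U$ has codimension at most $8$. Suppose there is none. Then the sets $U\cap w^\perp$, where $w$ runs over the zeros outside $U$, cover $U$. They are proper subspaces of $U$. Choose a minimal subcover $T_1,\dots,T_r$, a vector $u\in T_1$ lying in no other $T_i$, and a vector $u'\in U\setminus T_1$. The projective line $\ell=\spn{u,u'}$ is contained in no $T_i$.

So for each point $u_i$ of $\ell$ there is a zero $w_i$ which is joined to $u_i$ and to no other point of $\ell$. The arrows between $w_i$ and $\ell$ all leave $w_i$ or all enter $w_i$. As $\ell$ has more than two points, we may assume that $w_1$ and $w_2$ behave alike. Then $w_1\to u_2$ and $w_2\to u_1$, or both arrows are reversed. In either case there are arrows in both directions between the null subspaces $\spn{w_1,u_1}$ and $\spn{w_2,u_2}$, a contradiction.

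\emph{The cases $q=4$ and $q=3$.} If all zeros are pairwise joined, they form a null subspace of codimension at most $5$. Otherwise choose $z_1\to z_2$ and put $S=z_1^\perp\cap z_2^\perp$. This set is defined by equations of total degree at most $5+3+3=11$. Suppose that its elements are pairwise joined. Then $\spn{S,z_1}$ and $\spn{S,z_2}$ are null. The latter fact shows that $z_1\notin\spn{S}$, so $\spn{S,z_1}$ has codimension at most $10$. By Lemma \ref{noquad} this settles $q=4$.

It remains to treat $q=3$ when $y_1\to y_2$ for some $y_1,y_2\in S$. Let $\beta(y,y')$ be the coefficient of $x_1^2x_2x_3x_4$ in $f(x_1z_1+x_2z_2+x_3y+x_4y')$. This is a symmetric bilinear form. By Lemma \ref{noquad}, elements $y,y'\in S$ with $\beta(y,y')=0$ are joined. Put
\[
S'=\{y\in S:\beta(y,y_1)=\beta(y,y_2)=0\}.
\]
Suppose that $y_3\to y_4$ with $y_3,y_4\in S'$. Then $y_1,\dots,y_4$ form a quadrangle. For $\mu=\pm1$ the vectors $y_1+y_3$ and $y_2+\mu y_4$ lie in $S$, and
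\[
\beta(y_1+y_3,y_2+\mu y_4)=\beta(y_1,y_2)+\mu\beta(y_3,y_4).
\]
Both terms are non-zero, so the sum vanishes for one value of $\mu$. The two vectors are then joined, and $f(y_1+y_2+y_3+\mu y_4)=0$. This contradicts Lemma \ref{noquad}.

So the elements of $S'$ are pairwise joined, and $\spn{S',y_i,z_k}$ is null for all $i,k\in\{1,2\}$. It follows that $y_1\notin\spn{S'}$ and $z_1\notin\spn{S',y_1}$. Hence $\spn{S',y_1,z_1}$ has codimension at most $13-2=11$.
\end{proof}

The preimage in $\Lambda$ of a null subspace has larger level than $\Lambda$. Repeated use of Lemma \ref{null} therefore proves Theorem \ref{T2} for $q\geq3$.

Now let $q=2$. We use Lemma \ref{count} with $m=1$. Put $\kappa=2$ if $\K=\Q_2$ and $\kappa=1$ otherwise, so that $c=11\kappa+5$. Let $G$ be an integral polynomial of degree $d$, evaluated on vectors with entries $0$ and $1$. Its digit of index $0$ has degree at most $d$, and its digit of index $1$ has degree at most $\kappa d$. For $e\geq2$ this follows from (D). For $\Q_2$, write $G$ modulo $4$ as a sum of monomials, with repetitions. The digit of index $1$ is then their second elementary symmetric function modulo $2$ (compare \cite{Sch}).

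Call $(Y,\Lambda)$ a \emph{$j$-pair} if $\Lambda$ has rank $n$ and level at least $j$, and $Y\subseteq\Lambda\cap Z_{j+1}$ is a union of cosets of $\pi\Lambda$ containing $0$.

\begin{lemma}\label{two}
For every $j$-pair $(Y,\Lambda)$ there is a $(j+1)$-pair $(Y^*,\Lambda^*)$ with $\Lambda^*\subseteq\Lambda$ and
\[
\delta(Y^*,\Lambda^*)+\operatorname{length}(\Lambda/\Lambda^*)\leq\delta(Y,\Lambda)+c.
\]
\end{lemma}
\begin{proof}
In a basis of $\Lambda$, the gradient of $\pi^{-j}F$ vanishes modulo $\pi$ on $\Lambda\cap Z_{j+1}$. Hence $\Lambda\cap Z_{j+2}$ is a union of cosets of $\pi\Lambda$, and membership can be tested on representatives with entries $0$ and $1$. So $Y'=Y\cap Z_{j+2}$ is cut out in $Y$ by an equation of degree at most $5\kappa$. If $\spn{Y'}$ has level greater than $j$, we take $(Y',\spn{Y'})$ and apply Lemma \ref{count}.

Otherwise $\Lambda$ has level $j$, and Lemma \ref{span}(b) gives $z_1,z_2\in Y'$ with $z_1\to z_2$ modulo $\pi\Lambda$. Put
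\[
S=\{y\in Y':y+z_1\in Z_{j+2},\ y+z_2\in Z_{j+2}\}.
\]
This is a union of cosets of $\pi\Lambda$ containing $0$. By Corollary \ref{sum}, its elements are joined to $z_1$ and $z_2$, and it is cut out in $Y'$ by the digits of index $j$ and $j+1$ of $Q_{z_i}+C_{z_i}$ for $i=1,2$. Lemma \ref{count} gives
\[
\delta(S,\spn{S})+\operatorname{length}(\Lambda/\spn{S})\leq\delta(Y,\Lambda)+5\kappa+2(3+3\kappa).
\]
The right-hand side equals $\delta(Y,\Lambda)+c+1$.

We claim that $\spn{S,z_1}$ and $\spn{S,z_2}$ have level greater than $j$. If not, Lemma \ref{span}(b) gives $y_3,y_4\in S$ such that $z_1,z_2,y_3,y_4$ reduce to a quadrangle. The vectors $z_1+y_4$ and $z_2+y_3$ have depth at least $2$. Lemma \ref{node}, applied to $(z_1+y_4,z_2,y_3)$ and to $(z_2+y_3,y_4,z_1)$, yields $L_1+L_4=0$ and $L_2+L_3=0$. Then \eqref{quad} reads $ab=0$, which is false. This proves the claim.

In particular $z_1\notin\spn{S}$. Put $\Lambda^*=\spn{S,z_1}$ and $Y^*=S\cup(S+z_1)$. This is a $(j+1)$-pair, and $\Lambda^*/\spn{S}$ has length $1$. The indicator function of $Y^*$ is the pull-back of that of $S$ under the projection $\Lambda^*/\pi\Lambda\to\spn{S}/\pi\Lambda$ along $z_1$. So $\delta(Y^*,\Lambda^*)=\delta(S,\spn{S})$, and the lemma follows.
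\end{proof}

We start from the $\lambda$-pair $(\pi\Lambda_0,\Lambda_0)$, for which $\delta=n$. After $i$ applications of Lemma \ref{two} we reach a lattice of level at least $\lambda+i$ and colength at most $ci+n$. This proves Theorem \ref{T2}.

\medskip
The hypothesis on $e$ in Theorem \ref{T1} serves to make the line of Lemma \ref{long} exclude four of the five residue classes in Corollary \ref{gaps}. We do not claim that $7$ and $11$ are optimal. The argument does not decide Artin's conjecture for the finitely many fields that remain, among them $\Q_2$, $\Q_3$ and $\Q_5$.

\end{document}
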